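\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\one}{{\mathbf 1}}

\title[The Dieker--Warren transition kernels]{A short derivation of the
Dieker--Warren transition kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the determinantal formulae of Dieker and Warren for
four systems of blocking or pushing particles, with arbitrary rates and initial
positions. For Bernoulli jumps, each collision is resolved by a column
operation that preserves the formula. Geometric jumps need no separate
calculation, since a geometric step is the inverse of a Bernoulli step with
negative weights.

\vspace{5mm}

\noindent {\sc R\'esum\'e.} Nous donnons une preuve courte des formules
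d\'eterminantales de Dieker et Warren pour quatre syst\`emes de particules qui
se bloquent ou se poussent, avec des taux et des positions initiales
arbitraires. Pour les sauts de Bernoulli, chaque collision se r\'esout par une
op\'eration sur les colonnes qui pr\'eserve la formule. Le cas g\'eom\'etrique
s'en d\'eduit, car un pas g\'eom\'etrique est l'inverse d'un pas de Bernoulli
\`a poids n\'egatifs.
\end{abstract}

\keywords{Backward equation, exclusion process, interacting particle system,
last-passage percolation, Sch\"utz type formula.}
\subjclass[2020]{Primary: 60J10, 60K35; Secondary: 15A15.}

\maketitle

\section{Introduction}
Several systems of interacting particles on the line have transition
probabilities given by a single determinant. The prototype is Sch\"utz's
formula~\cite{Schutz} for the totally asymmetric simple exclusion process
(TASEP). Dieker and Warren~\cite{DW} found such formulae for four systems in
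discrete time, in which each particle has its own rate, the jumps are Bernoulli
or geometric, and the particles block or push one another. Their proof uses
four versions of the Robinson--Schensted--Knuth (RSK) correspondence to
intertwine these systems with non-colliding walks. The intertwining kernel is
then evaluated by counting non-intersecting paths, and inverted with the help
of the Cauchy--Binet formula.

Other proofs are known. Iwao, Motegi and Scrimshaw~\cite{IMS} identify all four
kernels with refined Grothendieck polynomials, so that the determinants follow
from Jacobi--Trudi formulae for those polynomials. For equal rates, there are
also direct treatments of individual systems. Johansson~\cite{Johansson}
evaluates the one-step determinant for geometric jumps with pushing by
induction on the number of particles, and composes the steps by repeated
summation by parts and Cauchy--Binet. For blocking, the forward equation is
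used in \cite{Priezzhev,RS1} for Bernoulli jumps and by Arai~\cite{Arai} for
geometric jumps.

In this note we prove all four formulae together, using no more about
determinants than column operations and expansion along a row. We regard the
proposed kernel as a function of the {\em initial} configuration, which we
allow to be unordered, and make two observations. First, for every outcome of
the Bernoulli variables, this function takes the same value after free jumps as
after jumps with interaction. Second, a geometric step is, up to a constant,
the {\em inverse} of a Bernoulli step with negative weights. The first
observation holds outcome by outcome, so it is insensitive to the signs of the
weights and settles the geometric cases too.

The ingredients have precedents. Replacing an interaction by a boundary
condition for a free evolution is the Bethe ansatz method of \cite{Schutz}; see
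\cite{BF,RS2} for unequal rates in continuous time. Closest to our argument is
the use of a Neumann condition in the initial variables by
Warren~\cite{Warren} for Brownian particles, which is extended to other
diffusions in \cite{AOW}. Blocking and pushing operators for single particles
are used in \cite{IMS}, and our inversion is the familiar relation between the
generating functions of elementary and complete symmetric functions, in
noncommuting variables as in \cite{FG}. Our contribution is to combine these
ideas so that one finite identity, Proposition~\ref{prop:step}, yields all four
kernels.

Section~\ref{sec:systems} defines the systems and states the theorem. In
Section~\ref{sec:moves} we factorize a time step into moves of single
particles, and in Section~\ref{sec:det} we apply these moves to the
determinants and finish the proof.

\section{The four particle systems; main result}
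\label{sec:systems}
Each system is a Markov chain $Y=(Y(n);n\ge0)$ recording the positions of $N$
particles. Its state space $W$ is
\[
W^N=\{y\in\Z^N: y_1\ge\dots\ge y_N\}\quad\text{or}\quad
\hat W^N=\{y\in\Z^N: y_1\le\dots\le y_N\},
\]
according as the interaction is blocking or pushing. Fix
$p_1,\dots,p_N\in(0,1)$. At each step we draw fresh independent variables
$\xi_1,\dots,\xi_N$. These are either geometric, with
${\mathbf P}(\xi_k=r)=(1-p_k)p_k^r$ for $r\ge0$, or Bernoulli, with
${\mathbf P}(\xi_k=1)=p_k=1-{\mathbf P}(\xi_k=0)$. The chain then moves from $y$
to $z$, where $z_1=y_1+\xi_1$ and $z_2,\dots,z_N$ are determined as follows.

\medskip
{\bf CASE A: Geometric jumps with pushing.} This is the recursion of directed
last-passage percolation,
\[
z_k=\max(y_k,z_{k-1})+\xi_k.
\]

{\bf CASE B: Bernoulli jumps with blocking.} Up to a shift of the particles,
this is the TASEP with sequential updating,
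\[
z_k=\min(y_k+\xi_k,z_{k-1}).
\]

{\bf CASE C: Geometric jumps with blocking.} A particle cannot pass the
previous position of its neighbour,
\[
z_k=\min(y_k+\xi_k,y_{k-1}).
\]

{\bf CASE D: Bernoulli jumps with pushing.} A particle is carried along when
its neighbour would overtake it,
\[
z_k=\max(y_k+\xi_k,z_{k-1}).
\]

To state the result, let $\alpha\in(0,\infty)^N$ and define coefficients
$c^{(ij)}_\ell=c^{(ij)}_\ell(\alpha)$, for $1\le i,j\le N$, by the power series
\begin{equation}
\label{eq:c}
\sum_{\ell\ge0}c^{(ij)}_\ell s^\ell
=\frac{(1-\alpha_1s)\cdots(1-\alpha_is)}{(1-\alpha_1s)\cdots(1-\alpha_js)},
\end{equation}
with $c^{(ij)}_\ell=0$ for $\ell<0$. For a function $f$ on $\Z$, put
\[
f^{(ij)}_\alpha(k)=\sum_{\ell\ge0}c^{(ij)}_\ell f(k+\ell),\qquad
\hat f^{(ij)}_\alpha(k)=\sum_{\ell\ge0}c^{(ij)}_\ell f(k-\ell).
\]
This agrees with the notation of \cite{DW}: in terms of elementary and complete
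symmetric polynomials, $c^{(ij)}_\ell$ equals
$(-1)^\ell e_\ell(\alpha_{j+1},\dots,\alpha_i)$ if $j\le i$ and
$h_\ell(\alpha_{i+1},\dots,\alpha_j)$ if $i\le j$. We take for $f$ the functions
\[
v_n(k)=\binom nk,\qquad w_n(k)=\binom{n-1+k}{k}\qquad(n,k\ge0),
\]
extended by zero to $k<0$. Their generating functions are $(1+s)^n$ and
$(1-s)^{-n}$. Thus $v_0=w_0=\delta$, where $\delta(k)=\one(k=0)$, and
\begin{equation}
\label{eq:pascal}
v_{n+1}(k)=v_n(k)+v_n(k-1),\qquad w_n(k)=w_{n+1}(k)-w_{n+1}(k-1).
\end{equation}
Finally, write $\alpha^x=\prod_k\alpha_k^{x_k}$ for $x\in\Z^N$, let
$\alpha^{-1}$ be the vector with entries $1/\alpha_k$, and set
\[
\pi_k=\frac{p_k}{1-p_k},\qquad \kappa=\prod_{k=1}^N(1-p_k).
\]

\begin{theorem}[Dieker and Warren]
\label{thm:main}
For $n\ge0$ and $y,y'\in W$, the probability $Q_n(y,y')$ that $Y$ moves from
$y$ to $y'$ in $n$ steps is as follows.
\begin{align*}
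&\text{\bf CASE A:}& Q_n(y,y')&=\kappa^n p^{y'-y}
 \det\bigl\{\hat w^{(ij)}_{n,p^{-1}}(y'_i-y_j+i-j)\bigr\}.\\
&\text{\bf CASE B:}& Q_n(y,y')&=\kappa^n \pi^{y'-y}
 \det\bigl\{v^{(ij)}_{n,\pi}(y'_i-y_j-i+j)\bigr\}.\\
&\text{\bf CASE C:}& Q_n(y,y')&=\kappa^n p^{y'-y}
 \det\bigl\{w^{(ij)}_{n,p}(y'_i-y_j-i+j)\bigr\}.\\
&\text{\bf CASE D:}& Q_n(y,y')&=\kappa^n \pi^{y'-y}
 \det\bigl\{\hat v^{(ij)}_{n,\pi^{-1}}(y'_i-y_j+i-j)\bigr\}.
\end{align*}
\end{theorem}

The entries are finite sums in cases A, B and D. In case C they converge
absolutely, because $c^{(ij)}_\ell(p)$ decays exponentially in $\ell$ and $w_n$
has polynomial growth.

\section{Elementary moves and their products}
\label{sec:moves}
Let $u_k:W\to W$ be the move in which particle $k$ attempts one step to the
right. With blocking, $u_k$ replaces $y_k$ by $\min(y_k+1,y_{k-1})$, where
$y_0=\infty$. With pushing, it replaces $y_j$ by $\max(y_j,y_k+1)$ for every
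$j\ge k$. The iterate $u_k^r$ has the same description with $y_k+r$ in place of
$y_k+1$. A step of $Y$ consists in applying the maps $u_k^{\xi_k}$ one after
another, in the following order.

\begin{center}
\medskip
\begin{tabular}{|l|c|c|c|c|}
\hline
\textbf{Case} & A & B & C & D\\
\hline
\textbf{Order} & $1,\dots,N$ & $1,\dots,N$ & $N,\dots,1$ & $N,\dots,1$\\
\hline
\end{tabular}
\medskip
\end{center}

Indeed, consider the moment when particle $k$ takes its turn. In case A it has
been pushed to $\max(y_k,z_{k-1})$, and it is not pushed afterwards. In cases B
and C it finds particle $k-1$ at $z_{k-1}$ and at $y_{k-1}$, respectively. In
case D it is still at $y_k$, so its position after all the turns is
$\max_{j\le k}(y_j+\xi_j)$, which solves the recursion.

For a function $F$ on $W$, write $U_kF=F\circ u_k$ and
$QF(y)=\sum_zQ_1(y,z)F(z)$. Since $U_jU_kF(y)=F(u_k(u_j(y)))$, the leftmost
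factor in a product describes the first move. For $\beta\in\R^N$, define
\[
E_\beta=\begin{cases}
(1+\beta_1U_1)\cdots(1+\beta_NU_N)&\text{with blocking,}\\
(1+\beta_NU_N)\cdots(1+\beta_1U_1)&\text{with pushing.}
\end{cases}
\]
These are the orders of cases B and D. Expanding the product therefore gives
\begin{equation}
\label{eq:E}
E_\beta F(y)=\sum_{\xi\in\{0,1\}^N}\beta^\xi F\bigl(z(y,\xi)\bigr),
\end{equation}
where $z(y,\xi)$ is produced by the recursion of case B (blocking) or case D
(pushing).

\begin{proposition}
\label{prop:Q}
In cases B and D, we have $Q=\kappa E_\pi$. In cases A and C, we have
$QE_{-p}F=\kappa F$ whenever $F$ is bounded on each of the sets
$W_y=\{z\in W: z_k\ge y_k\text{ for all }k\}$, $y\in W$.
\end{proposition}
\begin{proof}
The first claim is \eqref{eq:E}, since a Bernoulli outcome $\xi$ has
probability $\kappa\pi^\xi$. For the second, note that every move maps $W_y$
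into itself. On the bounded functions on $W_y$, each $U_k$ therefore has norm
at most one, and $G_k=\sum_{r\ge0}p_k^rU_k^r$ is the inverse of $1-p_kU_k$. In
case C we have $Q=\kappa G_N\cdots G_1$, so
\[
QE_{-p}=\kappa\, G_N\cdots G_1(1-p_1U_1)\cdots(1-p_NU_N)=\kappa.
\]
In case A both products are reversed, and they cancel in the same way.
\end{proof}

\section{Determinantal solutions of the backward equation}
\label{sec:det}
Fix $y'\in W$ and $\alpha\in(0,\infty)^N$. For {\em every} $y\in\Z^N$, ordered
or not, set
\[
D_f(y)=\begin{cases}
\alpha^{y'-y}\det\bigl\{f^{(ij)}_\alpha(y'_i-y_j-i+j)\bigr\}
 &\text{with blocking,}\\[1mm]
\alpha^{y'-y}\det\bigl\{\hat f^{(ij)}_{\alpha^{-1}}(y'_i-y_j+i-j)\bigr\}
 &\text{with pushing.}
\end{cases}
\]
Here $f$ is any function for which the series defining the entries converge
absolutely. The variable $y_j$ enters the matrix only through column $j$. The
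second line is obtained from the first by the {\em reflection} which replaces
$y$, $y'$, $\alpha$, $f$ by $-y$, $-y'$, $\alpha^{-1}$, $f(-\,\cdot\,)$.

The following identity is the heart of the proof.

\begin{proposition}
\label{prop:step}
If $t\in\R$ and $g(k)=f(k)+tf(k-1)$, then $D_g=E_{t\alpha}D_f$ on $W$.
\end{proposition}
\begin{proof}
Lowering the argument of $f$ by one in column $j$ is the same as raising $y_j$
by one. By linearity in each column,
\[
D_g(y)=\sum_{\xi\in\{0,1\}^N}(t\alpha)^\xi D_f(y+\xi).
\]
In view of \eqref{eq:E}, it suffices to show that
\begin{equation}
\label{eq:pathwise}
D_f(y+\xi)=D_f\bigl(z(y,\xi)\bigr)\qquad
\text{for } y\in W,\ \xi\in\{0,1\}^N.
\end{equation}

We first treat a single collision. Displaying only coordinates $j-1$ and $j$,
the others being arbitrary, we claim that for $a\in\Z$,
\begin{equation}
\label{eq:boundary}
D_f(\dots,a,a\pm1,\dots)=D_f(\dots,a,a,\dots),
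\end{equation}
with the plus sign for blocking and the minus sign for pushing. By reflection
we need only consider blocking. Multiplying \eqref{eq:c} by $1-\alpha_js$
replaces $j$ by $j-1$, and hence
\[
f^{(ij)}_\alpha(k-1)-\alpha_jf^{(ij)}_\alpha(k)=f^{(i,j-1)}_\alpha(k-1).
\]
Take $k=y'_i-a-i+j$. By linearity in column $j$, the difference between the two
sides of \eqref{eq:boundary} is a multiple of the determinant in which column
$j$ has entries $f^{(i,j-1)}_\alpha(y'_i-a-i+j-1)$. This is a copy of column
$j-1$, so \eqref{eq:boundary} holds.

Now let $z=z(y,\xi)$. For both Bernoulli recursions, induction on $j$ gives
$y_j\le z_j\le y_j+1$. Turn $y+\xi$ into $z$ by replacing coordinate $j$ with
$z_j$, successively for $j=2,\dots,N$. At the $j$th replacement, coordinate
$j-1$ already equals $a=z_{j-1}$. With blocking, coordinate $j$ changes only if
$y_j+\xi_j>a$; since $a\ge y_{j-1}\ge y_j$, it then changes from $a+1$ to $a$.
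With pushing, it changes only if $y_j+\xi_j<a$; since
$a\le y_{j-1}+1\le y_j+1$, it then changes from $a-1$ to $a$. By
\eqref{eq:boundary}, no replacement alters the value of $D_f$. This proves
\eqref{eq:pathwise}.
\end{proof}

It remains to check the boundedness required in Proposition~\ref{prop:Q}, and
the initial condition.

\begin{proposition}
\label{prop:initial}
Let $y\in W$.
\begin{enumerate}
\item[(i)] If $f$ vanishes on the negative integers and
$\max_k y_k>\max_k y'_k$, then $D_f(y)=0$.
\item[(ii)] We have $D_\delta(y)=\one(y=y')$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The column of the rightmost particle is zero. With blocking,
$c^{(i1)}_\ell=0$ for $\ell>i-1$, so entry $(i,1)$ involves $f$ only at
arguments at most $y'_i-y_1<0$. With pushing, entry $(i,N)$ involves $f$ only
at arguments at most $y'_i-y_N<0$.

(ii) By reflection we may assume blocking, and by (i) we may assume
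$y_1\le y'_1$. Entry $(1,j)$ is $c^{(1j)}_\ell$ with $\ell=y_j-y'_1+1-j$, which
is a negative index for $j\ge2$. The first row is thus
$(\one(y_1=y'_1),0,\dots,0)$. Deleting the first row and column leaves the
matrix of the same form for particles $2,\dots,N$, and the claim follows by
induction on $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In cases B and D, take $\alpha=\pi$ and $f_n=v_n$. Proposition~\ref{prop:step}
with $t=1$ and \eqref{eq:pascal} give $D_{v_{n+1}}=E_\pi D_{v_n}$. By
Proposition~\ref{prop:Q},
\[
QD_{v_n}=\kappa E_\pi D_{v_n}=\kappa D_{v_{n+1}}.
\]
In cases A and C, take $\alpha=p$ and $f_n=w_n$. Proposition~\ref{prop:step}
with $t=-1$ and \eqref{eq:pascal} give $D_{w_n}=E_{-p}D_{w_{n+1}}$. By
Proposition~\ref{prop:initial}(i), $D_{w_{n+1}}$ is nonzero at only finitely
many points of each $W_y$. So Proposition~\ref{prop:Q} applies, and
\[
QD_{w_n}=QE_{-p}D_{w_{n+1}}=\kappa D_{w_{n+1}}.
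\]
In all four cases, therefore, $Q^nD_\delta=\kappa^nD_{f_n}$ on $W$. By
Proposition~\ref{prop:initial}(ii), this says that
$Q_n(y,y')=\kappa^nD_{f_n}(y)$, which is the theorem.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{Arai} Y.~Arai, \emph{The KPZ fixed point for discrete time TASEPs},
arXiv:2002.06824.

\bibitem{AOW} T.~Assiotis, N.~O'Connell, and J.~Warren, \emph{Interlacing
diffusions}, arXiv:1607.07182.

\bibitem{BF} A.~Borodin and P.~L. Ferrari, \emph{Large time asymptotics of
growth models on space-like paths I: PushASEP}, Electron. J. Probab.
\textbf{13} (2008), 1380--1418.

\bibitem{DW} A.~B. Dieker and J.~Warren, \emph{Determinantal transition kernels
for some interacting particles on the line}, Ann. Inst. Henri Poincar\'e
Probab. Stat. \textbf{44} (2008), 1162--1172.

\bibitem{FG} S.~Fomin and C.~Greene, \emph{Noncommutative Schur functions and
their applications}, Discrete Math. \textbf{193} (1998), 179--200.

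\bibitem{IMS} S.~Iwao, K.~Motegi, and T.~Scrimshaw, \emph{Free fermionic
probability theory and K-theoretic Schubert calculus}, arXiv:2311.01116.

\bibitem{Johansson} K.~Johansson, \emph{A multi-dimensional Markov chain and
the Meixner ensemble}, Ark. Mat. \textbf{48} (2010), 79--95.

\bibitem{Priezzhev} V.~B. Priezzhev, preprint (2002), arXiv:cond-mat/0211052.

\bibitem{RS1} A.~R\'akos and G.~M. Sch\"utz, \emph{Current distribution and
random matrix ensembles for an integrable asymmetric fragmentation process},
J. Stat. Phys. \textbf{118} (2005), 511--530.

\bibitem{RS2} A.~R\'akos and G.~M. Sch\"utz, \emph{Bethe ansatz and current
distribution for the TASEP with particle-dependent hopping rates}, Markov
Process. Related Fields \textbf{12} (2006), 323--334.

\bibitem{Schutz} G.~M. Sch\"utz, \emph{Exact solution of the master equation
for the asymmetric exclusion process}, J. Stat. Phys. \textbf{88} (1997),
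427--445.

\bibitem{Warren} J.~Warren, \emph{Dyson's Brownian motions, intertwining and
interlacing}, Electron. J. Probab. \textbf{12} (2007), 573--590.

\end{thebibliography}
}

\end{document}
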